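# A one-page proof that order polynomially complete lattices are finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstern and Shelah proved that an infinite order polynomially complete lattice must have strongly inaccessible cardinality. In a sequel they used this theorem to show that no such lattice exists. We prove the stronger statement directly, without partition calculus or model theory. The main observation is that the polynomials for the characteristic functions of principal filters split the lattice into countably many pieces, each in bijection with an antichain in a finite power of the lattice.

## 1. Introduction

We work in ZFC. A lattice $L$ is *order polynomially complete* (o.p.c.) if, for every $n$, every monotone map $L^n\to L$ is a polynomial function. Powers of $L$ are ordered coordinatewise, and an *antichain* is a set of pairwise incomparable elements.

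**Theorem.** *Every o.p.c. lattice is finite.*

The main theorem of [4] says that the cardinality of an infinite o.p.c. lattice is strongly inaccessible. It follows at once, since there is no such lattice. So does its corollary that ZFC + GCH, if consistent, cannot prove that one exists.

### Previous results

Kaiser and Sauer [6] showed that an o.p.c. lattice is bounded and cannot be countably infinite. Ploščica and Haviar [7] showed that an infinite one has size at least $\beth_\omega$.

The Theorem is due to Goldstern and Shelah [4, 5]. Their proof, surveyed in [3], is the simplest earlier proof I know. It has three parts.

1. They show that $|L|$ is a strong limit cardinal by passing back and forth between antichains and incomparable polynomials and applying Erdős–Rado theorems [4].
2. They show that $|L|$ is regular using the Erdős–Hajnal–Rado canonization theorem, with separate constructions for countable and uncountable cofinality [4].
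3. They exclude inaccessible $|L|$ by a recursion of length $|L|$, choosing at each stage two elements with the same type over all earlier choices [5].

### What is new

The contribution is the proof. Two observations replace all three parts above.

- **Step 1.** An o.p.c. lattice is a countable union of sets in bijection with antichains in its finite powers. This takes one inequality and needs no assumption on $|L|$.
- **Steps 2 and 3.** Counting $L$-valued maps on an antichain $A$, rather than two-valued ones, gives $|L|^{|A|}\le |L|$. With Step 1, this reduces every infinite cardinality, regular or singular, to the countable case.

Sorting polynomials by their underlying term is an idea from [7]. Appending the coefficients of a two-valued polynomial to lattice elements is an idea from [5]. There the elements are selected by counting types, which requires $|L|$ to be a strong limit. Step 1 shows that with principal filters no selection is needed.

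Steps 0 and 4 reprove the results of [6] by known arguments, from [2] and (in essence) [3]. Section 2 is therefore self-contained. Its set-theoretic prerequisites are transfinite recursion, Cantor's theorem, and $\kappa\cdot\kappa=\kappa$ for infinite $\kappa$.

## 2. The proof

A polynomial function has the form $\bar x\mapsto t(\bar x,\bar c)$, where $t$ is a lattice term and $\bar c$ is a finite tuple from $L$, which we may take to be nonempty. There are countably many terms, and each is monotone in all its variables.

Suppose that $L$ is o.p.c. and that $\kappa=|L|$ is infinite. There are only $\kappa$ pairs $(t,\bar c)$, so

$$\text{for each } n, \text{ there are at most } \kappa \text{ monotone maps } L^n\to L. \tag{$*$}$$

**Step 0. $L$ has a greatest element $1$ and a least element $0$.**

Suppose $L$ has no greatest element. Being a lattice, it then has no maximal element. By transfinite recursion, keep choosing an element strictly above all earlier choices for as long as possible. This produces a well-ordered chain $W$ with no upper bound. The map
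$$f(x)=\min\{w\in W: w\not\le x\}$$
is monotone, so $f(x)=t(x,\bar c)$ for some $t$ and $\bar c$. If $d$ is the join of the entries of $\bar c$, then $f(d)\le t(d,d,\dots,d)=d$, contrary to the definition of $f$. The dual argument gives $0$.

**Step 1. $L$ is a countable union of sets $L_t$, each in bijection with an antichain in a finite power of $L$.**

For $a\in L$, let $\chi_a(x)=1$ if $x\ge a$, and $\chi_a(x)=0$ otherwise. This map is monotone, so we can choose a term $t_a$ and a tuple $\bar c_a$ with $\chi_a(x)=t_a(x,\bar c_a)$ for all $x$. Let $T$ be the countably infinite set of terms $t(x,y_1,\dots,y_k)$, each with its list of variables specified. For $t\in T$, put $L_t=\{a\in L: t_a=t\}$.

If $a,b\in L_t$ and $(a,\bar c_a)\le(b,\bar c_b)$, then
$$1=\chi_a(a)=t(a,\bar c_a)\le t(a,\bar c_b)=\chi_b(a).$$
Thus $b\le a$, and so $a=b$. Hence $\{(a,\bar c_a):a\in L_t\}$ is an antichain in $L^{k+1}$.

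**Step 2. If $A\subseteq L^n$ is an antichain, then $\kappa^{|A|}\le\kappa$.**

Extend any map $g:A\to L$ to $L^n$ by giving it the value $1$ at points strictly above some member of $A$, and $0$ at all other points outside $A$. The extension is monotone: if $x<y$ and $g(x)\ne0$, then $y$ is strictly above a member of $A$, so $g(y)=1$. Now apply $(*)$.

**Step 3. All antichains in finite powers of $L$ are finite, and $L$ is countable.**

By Cantor's theorem and Steps 1 and 2,
$$|L_t|<\kappa^{|L_t|}\le\kappa\qquad\text{for every } t\in T.$$
König's diagonal argument now gives $\kappa^{\aleph_0}>\kappa$. Indeed, given any family $(s_a)_{a\in L}$ of maps $T\to L$, we can choose
$$s(t)\in L\setminus\{s_a(t):a\in L_t\}\qquad(t\in T),$$
and then $s$ differs from every $s_a$.

By Step 2, therefore, no $L^n$ has an infinite antichain. By Step 1, every $L_t$ is finite. So $\kappa=\aleph_0$.

**Step 4. $L$ has uncountably many monotone self-maps.**

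First, $L$ contains an infinite strictly monotone sequence. For suppose it has no decreasing one, and let $X\subseteq L$ be infinite. Each element of $X$ lies above or equals a minimal element of $X$. By Step 3 there are finitely many minimal elements, so one of them has infinitely many elements of $X$ strictly above it. Repeating the argument with these elements in place of $X$ gives an increasing sequence.

By duality, we may assume that $L$ contains a chain $W=\{w_0<w_1<\cdots\}$. Note that $1\notin W$. For $S\subseteq W$, put
$$r_S(x)=\min\{w\in S\cup\{1\}: x\le w\}.$$
The map $r_S$ is monotone and has range $S\cup\{1\}$. So there are $2^{\aleph_0}$ distinct maps $r_S$.

Since $\kappa=\aleph_0$, this contradicts $(*)$ and proves the Theorem. ∎

## 3. Remarks

Only Step 0 uses meets and joins. Steps 1–4 thus also prove the following.

**Corollary.** *On an infinite bounded poset, the clone of all monotone operations is not generated by the constants together with countably many monotone operations.*

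The proof applies the o.p.c. hypothesis in unboundedly many arities. It does not address the question, raised in [3], of whether the hypothesis for unary maps alone forces finiteness.

## Appendix. The variant for partial orders

The final Conclusion of [4] notes in parentheses that its argument also applies to (infinite bounded) posets satisfying a certain combinatorial condition. For completeness, we show that the extension rule of Step 2 removes canonization from this variant too. Nothing above depends on this appendix.

Let $P$ be an infinite bounded poset, and let $M_n$ be the poset of monotone maps $P^n\to P$, ordered pointwise. A set is *uniform* if it is an antichain, a well-ordered chain or a dually well-ordered chain. Let $\theta$ be the least cardinal such that no finite power of $P$ has a uniform subset of size $\theta$.

**Proposition** ([4]). *Assume:*

> (H) *If some $M_n$ has an antichain of size $\lambda$, where $\operatorname{cf}\lambda>\omega$, then $\lambda<\theta$.*

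*Then $|P|=\theta$, this cardinal is strongly inaccessible, and $P$ itself has uniform subsets of every size below $\theta$.*

We use two classical theorems, valid for all infinite $\lambda$ (see [1]).

- *Erdős–Rado:* $(2^{<\lambda})^+\to(\lambda)^2_3$. Hence a poset of size greater than $2^{<\lambda}$ has a uniform subset of size $\lambda$.
- *Erdős–Dushnik–Miller:* $\lambda\to(\lambda,\omega)^2$. Hence a poset of size $\lambda$ has a chain of size $\lambda$ or an infinite antichain.

*Proof.* We claim that a uniform set $U\subseteq P^n$ of infinite size $\lambda$ yields an antichain of size $2^\lambda$ in $M_n$. A set of size $\lambda$ has $2^\lambda$ pairwise incomparable subsets, as the graphs of the maps $\lambda\to2$ show.

If $U$ is an antichain, extend the characteristic functions of such subsets of $U$ as in Step 2. If $U$ is well-ordered, one of its coordinate projections contains a well-ordered chain $W\subseteq P\setminus\{1\}$ of size $\lambda$. Use the maps $r_S$ of Step 4, noting that $r_S\le r_{S'}$ implies $S'\subseteq S$. The remaining case is dual. This proves the claim.

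The argument opening Step 4 gives $\theta>\aleph_0$. Since $\operatorname{cf}2^\lambda>\omega$ for infinite $\lambda$, the claim and (H) show that $\theta$ is a strong limit. As $|P|\ge\lambda$ for every $\lambda<\theta$, we have $|P|\ge\theta$. By Erdős–Rado, $|P|=\theta$ and $P$ has uniform subsets of every smaller size. By the claim, $M_1$ has antichains of every size below $\theta$.

Suppose that $\theta$ is singular, with cofinality $\lambda$. Choose infinite antichains $B_i\subseteq M_1$, for $i<\lambda$, whose sizes increase strictly to $\theta$. For any antichain $A\subseteq P^2$, the rule of Step 2 extends maps $A\to M_1$ to monotone maps $P^2\to M_1$. This embeds the poset $(M_1)^A$ in $M_3$.

If $\lambda>\omega$, take $A=\{(0,1),(1,0)\}$ and pairwise incomparable $g_i\in M_1$ for $i<\lambda$. Then $\bigcup_i(\{g_i\}\times B_i)$ is an antichain of size $\theta$ in $(M_1)^A$, contradicting (H).

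If $\lambda=\omega$, we can take $A$ countably infinite. This is clear if $P$ has an infinite antichain. Otherwise $P$ has a chain of size $\theta$, which cannot be uniform. It therefore contains a strictly increasing sequence $(a_i)$ and a strictly decreasing sequence $(b_i)$, and we take $A=\{(a_i,b_i):i<\omega\}$. Now $\prod_i B_i$ is an antichain in $(M_1)^A$, of size at least $\theta^+$ by König's inequality. This again contradicts (H). ∎
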